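\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lpsi}{\underline{\psi}}
\newcommand{\upsi}{\overline{\psi}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}

\title{Thin layer analysis of the critical balance between absorption and boundary flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $u_t=\Delta u-qu^{2q-1}$ with the boundary condition $\partial_\nu u=u^q$, where $q>1$. This is the borderline case of the classification begun by Chipot, Fila and Quittner, and on an interval all its solutions are global. We prove that in every bounded smooth domain of dimension $N\geq2$, every nontrivial nonnegative solution blows up in finite time. The mechanism is a thin boundary layer whose thickness is driven to zero by the mean curvature $H$ of the boundary. Three further results describe this curvature effect. First, blow-up occurs only at boundary points with $H\geq0$, and it is always faster than self-similar. Second, for $q<2$ the rescaled thickness of the layer is governed by a semilinear heat equation on the boundary. When that equation is Sobolev subcritical and $H$ is positive on the blow-up set, this gives the blow-up rate $(T-t)^{-1/(q-1)}$ with constants expressed by $H$. Third, for general absorption and flux laws we find one number which, compared with the maximum of $H$, separates boundedness from blow-up.
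\end{abstract}

{\footnotesize
\noindent\textbf{Mathematics Subject Classification.} 35K61 $\cdot$ 35B44 $\cdot$ 35B25 $\cdot$ 35B40.

\noindent\textbf{Keywords.} Nonlinear boundary flux, Critical absorption, Thin layer, Boundary curvature effect, Blow-up rate.}

\tableofcontents

\section{Introduction}

When a substance is produced at the wall of a container and consumed inside it, and both processes are superlinear, high concentrations are confined to a thin layer along the wall. The fate of the solution is decided in that layer. The standard model is
\begin{equation}\label{model}
u_t=\Delta u-au^p\quad\text{in }\Omega,\qquad \partial_\nu u=u^q\quad\text{on }\partial\Omega,
\end{equation}
where $a>0$, $p,q>1$, $\Omega\subset\R^N$ is a bounded smooth domain and $\nu$ is the outward normal. For each $q$ there is exactly one pair $(a,p)$ for which production and consumption cancel in a flat layer.

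For this critical balance we address (i) whether solutions exist globally, (ii) where and how fast they blow up, and (iii) what replaces the balance for general nonlinearities. Section~\ref{s:back} reviews the problem and the earlier work. Section~\ref{s:quant} introduces the quantities in which the answers are expressed.

\subsection{Background and problem formulation}\label{s:back}

The study of \eqref{model} goes back to Chipot, Fila and Quittner \cite{CFQ}, who gave a complete description on an interval; see also \cite{LMW}. For general domains, the following alternative is due to Rodr\'{\i}guez-Bernal and Tajdine \cite{RT} and to Andreu, Maz\'on, Toledo and Rossi \cite{AMTR}.
\begin{itemize}
\item If $p<2q-1$, or $p=2q-1$ and $a<q$, some solutions blow up in finite time.
\item If $p>2q-1$, or $p=2q-1$ and $a>q$, all solutions are global and bounded.
\end{itemize}
Local versions were obtained by Arrieta and Rodr\'{\i}guez-Bernal \cite{AR}. One case is left:
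\begin{equation}\label{C}
u_t=\Delta u-qu^{2q-1}\quad\text{in }\Omega,\qquad \partial_\nu u=u^q\quad\text{on }\partial\Omega.
\end{equation}
For $N=1$, positive solutions of \eqref{C} are global and tend to a singular steady state \cite{CFQ}. Their growth rate was studied by Fila, Vel\'azquez and Winkler \cite{FVW}. The multidimensional arguments cited above need a strict inequality between the two nonlinearities. To our knowledge, global existence for \eqref{C} in a general domain with $N\geq2$ has remained undecided.

Our approach comes from a stationary problem in electrochemistry. Lee \cite{Lee} analysed the boundary layer of a non-local Poisson--Boltzmann equation in a ball; see Lyu and Lin \cite{LL} for expansions in general domains. He reduces the equation in the layer to its first integral, and then passes to an auxiliary function $\psi$ which turns this first order equation into the statement that $\psi$ is nearly affine in the distance to the boundary. The whole layer is thereby described by one length, the boundary value of $\psi$. The geometry enters the leading terms only through that length.

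In \cite{Lee} the length is fixed by the prescribed flux. In \eqref{C} the boundary condition \emph{is} the first integral, so it does not fix the length at all. The length becomes a dynamical variable, and the curvature term, which is of lower order in the equation, becomes the force that moves it.

We consider the following two problems for $N\geq2$.
\begin{itemize}
\item[\textbf{(C).}] \textbf{The critical problem:} \eqref{C} with $u(\cdot,0)=u_0\in C(\overline\Omega)$, $u_0\geq0$, $u_0\not\equiv0$.
\item[\textbf{(G).}] \textbf{The general problem:} $u_t=\Delta u-f(u)$ in $\Omega$ and $\partial_\nu u=g(u)$ on $\partial\Omega$, with $0\leq u_0\in C(\overline\Omega)$.
\end{itemize}
Each has a unique classical solution on a maximal interval $[0,T)$, and this solution is unbounded if $T<\infty$. The solution of (C) is smooth and positive on $\overline\Omega\times(0,T)$. After a shift of time we may, and do, assume that it is smooth and positive on $\overline\Omega\times[0,T)$.

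We use the following notation.
\begin{itemize}
\item $d(x)=\operatorname{dist}(x,\partial\Omega)$, and $\pi(x)$ is the nearest boundary point. Both are smooth in a collar $\{d\leq\delta_0\}$.
\item $H=-\Delta d$ in the collar. On $\partial\Omega$ this is the sum of the principal curvatures, which we call the mean curvature. For a ball of radius $R$ it equals $(N-1)/R$. We put $H_{\max}=\max_{\partial\Omega}H$, which is positive.
\item $C$ and $c$ are positive constants which may depend on $\Omega$, $q$ and the solution, and $\lesssim$ means $\leq C$ times.
\end{itemize}

\subsection{Some quantities attached to the layer}\label{s:quant}

On the half-line $y>0$, the decaying steady states of \eqref{C} satisfy the first integral $-u_y=u^q$. As in \cite{Lee}, we choose the variable in which they are affine:
\begin{equation}\label{psi}
\psi=\int_u^\infty\frac{\dd s}{s^q}=\frac{u^{1-q}}{q-1},\qquad k=\frac{q}{q-1}>1 .
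\end{equation}
Since $\nabla\psi=-u^{-q}\nabla u$ and $qu^{q-1}=k/\psi$, problem (C) becomes
\begin{equation}\label{P}
\psi_t=\cN[\psi]:=\Delta\psi+\frac{k}{\psi}\big(1-|\nabla\psi|^2\big)\quad\text{in }\Omega,\qquad\partial_\nu\psi=-1\quad\text{on }\partial\Omega.
\end{equation}
Blow-up of $u$ means that $\psi$ reaches zero. On the half-line, $\psi=y+\ell$ is a steady state for every thickness $\ell>0$. In a curved collar $\cN[d+\ell]=-H$, which suggests the law $\ell'=-H$.

We measure the size of the solution by
\[
M(t)=\max_{\overline\Omega\times[0,t]}u,\qquad m(t)=\min_{\overline\Omega\times[0,t]}\psi=\frac{M(t)^{1-q}}{q-1}.
\]
If $T<\infty$, then $m(t)\to0$ as $t\uparrow T$. Call $t$ a \emph{record time} if $m(t)=\min_{\partial\Omega}\psi(\cdot,t)$. At an interior spatial minimum, \eqref{P} gives $\psi_t>0$. Hence for $t$ near $T$ we have $m(t)=m(t')$ for some record time $t'\leq t$, and $t'\to T$ as $t\to T$.

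The \emph{blow-up set} $\cB$ consists of the points $x\in\overline\Omega$ such that $u(x_j,t_j)\to\infty$ for some $x_j\to x$ and $t_j\uparrow T$. It is compact and nonempty. We shall see that $\cB\subset\partial\Omega$, and we put
\[
H^-=\min_{\cB}H,\qquad H^+=\max_{\cB}H.
\]

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{s:over} presents the results and the ideas behind them. Section~\ref{s:pre} proves that all solutions blow up and prepares two pointwise estimates. Section~\ref{s:curv} locates the blow-up set and bounds the rate from below. Section~\ref{s:limit} derives the equation for the thickness and the matching upper bound. Problem (G) is treated in Section~\ref{s:gen}.

\section{Overview of the main results and applications}\label{s:over}

\subsection{Blow-up in arbitrary bounded domains}

The first theorem settles the critical case. The answer is the opposite of the one-dimensional one.

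\begin{theorem}\label{t:blow}
Let $N\geq2$ and $q>1$, and let $\Omega\subset\R^N$ be a bounded smooth domain. Then every solution of problem (C) blows up in finite time. In particular, \eqref{C} has no positive steady state.
\end{theorem}

No convexity of $\Omega$ and no largeness of $u_0$ is needed. In the variable $\psi$ the proof takes a few lines (Section~\ref{s:cone}). Most of the paper is devoted to describing the singularity.

\subsection{Fine asymptotics with the curvature effect}

\noindent\textbf{(A). Location and minimal speed of blow-up (cf. Theorem~\ref{t:curv}).}
For every $q>1$ and every solution, $\cB\subset\{x\in\partial\Omega:H(x)\geq0\}$ and
\[
\liminf_{t\uparrow T}\,(T-t)^{\frac1{q-1}}M(t)\geq\big((q-1)H^+\big)^{-\frac1{q-1}},
\]
the right side being $+\infty$ if $H^+=0$. The scaling of \eqref{C} suggests the rate $(T-t)^{-1/(2(q-1))}$, and this is the true rate for $a=0$ and small $q$ \cite{HY}. Thus in the critical case every blow-up is of type~II.

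\medskip
\noindent\textbf{(B). The exact rate (cf. Theorem~\ref{t:rate}).}
Let $1<q<2$ and $(N-1)q<N+3$; the second condition is automatic for $N\leq5$. If $H^->0$, then also
\[
\limsup_{t\uparrow T}\,(T-t)^{\frac1{q-1}}M(t)\leq\big((q-1)H^-\big)^{-\frac1{q-1}}.
\]
No symmetry or monotonicity in time is assumed. The two constants agree for all solutions in a ball, and for blow-up at a single point of positive mean curvature. For radial solutions the exact asymptotics hold for all $q>1$. We do not obtain an upper bound in the remaining cases.

\medskip
\noindent\textbf{(C). General absorption and flux laws (cf. Theorem~\ref{t:gen}).}
Let $f$ be eventually nondecreasing and satisfy the Keller--Osserman condition. With $F'=f$ and $G'=\sqrt{2F}$, put
\[
\kappa^*=\limsup_{s\to\infty}\frac{2F(s)-g(s)^2}{2G(s)}.
\]
All solutions of (G) are bounded if $\kappa^*>H_{\max}$, and large solutions blow up if $\kappa^*<H_{\max}$. The known alternative for \eqref{model} is the case $\kappa^*=\pm\infty$, while \eqref{C} has $\kappa^*=0$.

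\subsection{Main difficulty and analysis techniques}

The results in (A) and (C) follow from barriers. The leading terms cancel, so the barriers have to be accurate up to the curvature term. Corrections of this kind are familiar for boundary blow-up solutions of elliptic equations \cite{BM,CD}.

Barriers do not give (B), since they cannot prevent a very thin layer from persisting for a long time. The usual remedy is to rescale and apply a Liouville theorem \cite{PQS}. Here the parabolic rescaling sees only the flat steady states $y+\ell$, which do exist. When the thickness is $\ep$, the relevant scales are instead $\ep$ in the normal direction, $\sqrt\ep$ along the boundary, and $\ep$ in time. On these scales the equation degenerates. We show that the thickness nevertheless converges to a solution of
\begin{equation}\label{reduced}
\ell_\tau=\Delta\ell-\Big(k-\frac12\Big)\frac{|\nabla\ell|^2}{\ell}-H(x_0)\qquad\text{in }\R^{N-1}.
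\end{equation}
A power of $\ell$ solves the semilinear heat equation with exponent $\frac{q+1}{3-q}$, to which the Liouville theorems of Quittner \cite{Q} and of Merle and Zaag \cite{MZ} apply.

The tool is the identity \eqref{I} below, which holds for a whole family of averages across the layer. Some of these averages are subsolutions of the heat equation and others are supersolutions. This gives continuity of the limit. A comparison of two averages then rules out a loss of energy. Keeping track of the energy by a measure on the values of the solution is an idea taken from kinetic formulations \cite{LPT}.

\section{Preliminary estimates}\label{s:pre}

\subsection{Comparison and the proof of Theorem~\ref{t:blow}}\label{s:cone}

We use the comparison principle for \eqref{P} in the following standard form. Let $D\subset\Omega$ be open, let $t_1<t_2<T$, and suppose that $\lpsi_t\leq\cN[\lpsi]$ in $D\times(t_1,t_2]$ wherever $\lpsi>0$. Suppose that $\partial_\nu\lpsi\leq-1$ on a relatively open part of $\partial\Omega$ bounding $D$, and that $\lpsi\leq\psi$ on the rest of the parabolic boundary. Then $\lpsi\leq\psi$ in $D\times[t_1,t_2]$. The same holds for positive supersolutions, with all inequalities reversed. Indeed, where the ordering fails both functions are bounded away from zero, so their difference satisfies a linear parabolic inequality with bounded coefficients. Barriers of class $C^{1,1}$ in $x$ are allowed.

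\begin{proof}[Proof of Theorem~\ref{t:blow}]
Fix $x_*\notin\overline\Omega$. Put $r=|x-x_*|$, $R=\max_{\overline\Omega}r$, $\Lambda=\max_{\overline\Omega}(\psi(\cdot,0)+r)$, and
\[
\upsi=\Lambda-r-\frac{N-1}{R}\,t .
\]
Since $|\nabla\upsi|=1$, we have
\[
\upsi_t-\cN[\upsi]=(N-1)\Big(\frac1r-\frac1R\Big)\geq0,\qquad \partial_\nu\upsi\geq-1,\qquad\upsi(\cdot,0)\geq\psi(\cdot,0).
\]
Hence $\psi\leq\upsi$ as long as $t<T$ and $\upsi>0$ on $\overline\Omega$. The minimum of $\upsi$ reaches zero at the time $t_*=R(\Lambda-R)/(N-1)$. If $T>t_*$, then $\psi$ is bounded away from zero on $\overline\Omega\times[0,t_*]$, a contradiction. So $T\leq t_*$.
\end{proof}

The proof also shows that $\psi\leq\Lambda$.

\begin{remark}
Power nonlinearities are not essential here. Let $g$ be smooth and positive with $\int^\infty\dd s/g<\infty$, and let $f\leq gg'$. For a solution of (G), the function $\psi=\int_u^\infty\dd s/g$ satisfies $\psi_t\leq\Delta\psi+g'(u)(1-|\nabla\psi|^2)$ and $\partial_\nu\psi=-1$. The same barrier shows that no solution is global. An example is $f=e^{2u}$, $g=e^u$, whose layer is the Gouy--Chapman layer studied in \cite{Lee}.
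\end{remark}

\subsection{A pointwise bound}

From now on $T<\infty$.

\begin{lemma}\label{l:rough}
There is $K>0$ with the following property. Let $\rho(z)=z-Kz^2$ for $0\leq z\leq\frac1{2K}$ and $\rho(z)=\frac1{4K}$ for $z\geq\frac1{2K}$. Then
\begin{equation}\label{rough}
\psi(x,t)\geq\rho\big(d(x)+m(t)\big)\qquad\text{in }\overline\Omega\times[0,T).
\end{equation}
In particular $\psi\geq\rho(d)\geq d-Kd^2$ and $\cB\subset\partial\Omega$.
\end{lemma}

\begin{proof}
Choose $K\geq\sup_{\{d\leq\delta_0\}}|H|$ so large that $\frac1{2K}<\delta_0$ and $\frac1{4K}\leq m(0)$. Fix $t_1<T$ and put $\lpsi=\rho(d+m(t_1))$, which is of class $C^{1,1}$. Then $\lpsi\leq\psi$ at $t=0$, and $\lpsi\leq m(t_1)\leq\psi$ on $\partial\Omega\times[0,t_1]$.

On $[0,\frac1{2K}]$ we have $1-\rho'^2=4K\rho$. So where $d+m(t_1)<\frac1{2K}$,
\[
\cN[\lpsi]=-2K-H\rho'+4kK\geq0 .
\]
Elsewhere $\cN[\lpsi]=k/\lpsi>0$. Comparison gives \eqref{rough} at the time $t_1$. The last assertions follow because $\rho$ is nondecreasing and $\rho(z)\geq z-Kz^2$.
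\end{proof}

\subsection{A barrier which sees the curvature}

Since $k>1$, we can fix $\theta\in(0,\frac12]$ with $k(2-\theta)\geq2(1+\theta)$.

\begin{lemma}\label{l:fine}
Let $\chi,b\geq0$ be smooth functions on $\partial\Omega$ with $\chi\leq1$ and $b=0$ on $\operatorname{supp}\chi$. Extend them to the collar by composing with $\pi$. For $\lambda,K_1>0$ put
\[
\lpsi=d+\lambda\chi-bd^2-K_1d^3,\qquad P=2bd+3K_1d^2 .
\]
Then $\partial_\nu\lpsi=-1$ on $\partial\Omega$. At each point of the collar with $d>0$ and $P\leq\theta$, we have $\lpsi\geq\frac d2+\lambda\chi$ and
\begin{equation}\label{fine}
\cN[\lpsi]\geq-H(1-P)-\frac{6K_1\lambda}{\theta}-C(\lambda+d^2),
\end{equation}
where $C$ does not depend on $\lambda$ or $K_1$.
\end{lemma}

\begin{proof}
The boundary condition is clear. The lower bound for $\lpsi$ follows from $bd^2+K_1d^3\leq Pd/2$. Since $\nabla\chi$ and $\nabla b$ are orthogonal to $\nabla d$,
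\[
\cN[\lpsi]=\Big[-2b-6K_1d+\frac{k}{\lpsi}P(2-P)\Big]-H(1-P)+\lambda\Delta\chi-d^2\Delta b-\frac k{\lpsi}\big|\lambda\nabla\chi-d^2\nabla b\big|^2 .
\]
If $\lambda\chi\leq\theta d$, then $\lpsi\leq(1+\theta)d$. In this case $\frac k{\lpsi}P(2-P)\geq\frac{2P}d\geq2b+6K_1d$, and the bracket is nonnegative. If $\lambda\chi>\theta d$, then $b=0$ and $d<\lambda/\theta$, so the bracket is at least $-6K_1\lambda/\theta$.

Finally, $|\nabla\chi|^2\lesssim\chi$ because $\chi$ is smooth and nonnegative. The last term is therefore bounded in absolute value by $C(\lambda^2\chi+d^4)/(\frac d2+\lambda\chi)\lesssim\lambda+d^3$.
\end{proof}

\section{Curvature effects on the blow-up set and the blow-up rate}\label{s:curv}

\begin{theorem}\label{t:curv}
Let $N\geq2$ and $q>1$, and let $u$ solve problem (C).
\begin{itemize}
\item[(I)] $H\geq0$ on $\cB$.
\item[(II)] $\displaystyle\limsup_{t\uparrow T}\frac{m(t)}{T-t}\leq H^+$.
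\item[(III)] If $\Omega$ is a ball of radius $R$ and $u$ is radial, then $\displaystyle\lim_{t\uparrow T}\frac{m(t)}{T-t}=\frac{N-1}R$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1. Proof of (I).} Let $x_0\in\partial\Omega$ with $H(x_0)<0$. Choose $h>0$ and a neighbourhood $U$ of $x_0$ in $\partial\Omega$ such that $H\leq-2h$ in
\[
D=\{x\in\Omega:\pi(x)\in U,\ d(x)<\delta\}
\]
for all small $\delta$. Fix $\chi$ and $b$ as in Lemma~\ref{l:fine} with $\chi(x_0)=1$, $b\leq K$, and $b=K$ outside $U$. Take $K_1=2K/\delta$.

In $D$ we have $P\leq8K\delta\leq\theta$ if $\delta$ is small. By \eqref{fine},
\[
\cN[\lpsi]\geq h-\frac{12K\lambda}{\theta\delta}-C(\lambda+\delta^2)\geq0
\]
if first $\delta$ and then $\lambda$ is chosen small. We also require $\lambda\leq K\delta^2$ and $\delta+\lambda\leq m(0)$. Then $\lpsi\leq\psi$ at $t=0$. Where $d=\delta$ or $\pi(x)\in\partial U$, we have $\lpsi\leq d-Kd^2\leq\psi$ by Lemma~\ref{l:rough}. Hence $\psi\geq\lpsi\geq\lambda\chi$ in $D\times[0,T)$, and $x_0\notin\cB$.

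\medskip
\textbf{Step 2. Proof of (II).} Let $h>h'>H^+$; note that $h'>0$ by (I). Choose a neighbourhood $U$ of $\cB$ in $\partial\Omega$ such that $H\leq h'$ at all points with $\pi(x)\in U$ and $d$ small. Since $\partial U$ does not meet $\cB$, there is $c_0>0$ such that $\psi\geq c_0$ near $\partial U$ for all $t<T$.

Fix $t_1$ near $T$, write $m=m(t_1)$, and let $D=\{x\in\Omega:\pi(x)\in U,\ d<m^{1/2}\}$. Put
\[
\lpsi=d+\lambda(t)-m^{-2/3}d^3,\qquad\lambda(t)=m-m^{7/6}-h(t-t_1).
\]
We apply Lemma~\ref{l:fine} with $\chi=1$, $b=0$ and $K_1=m^{-2/3}$. In $D$ we have $P\leq3m^{1/3}$. So, for small $m$ and as long as $\lambda(t)>0$,
\[
\cN[\lpsi]\geq-h'-Cm^{1/3}\geq-h=\lpsi_t .
\]

It remains to check the parabolic boundary, again for small $m$. We have $2Kd^2\leq m^{-2/3}d^3+8K^3m^{4/3}$, so \eqref{rough} gives
\[
\psi(\cdot,t_1)\geq d+m-2Kd^2-2Km^2\geq\lpsi(\cdot,t_1).
\]
Where $d=m^{1/2}$ we have $\lpsi\leq d+m-m^{5/6}\leq d-Kd^2\leq\psi$. Where $\pi(x)\in\partial U$ we have $\lpsi\leq m^{1/2}+m\leq c_0$.

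Therefore $\psi\geq\lambda(t)$ in $D$ as long as $t<T$ and $\lambda(t)>0$. Since $\cB\subset U$, it follows that $\lambda(T)\leq0$. That is, $m-m^{7/6}\leq h(T-t_1)$. Let $t_1\uparrow T$ and then $h\downarrow H^+$.

\medskip
\textbf{Step 3. Proof of (III).} We use the defect in the first integral, $E=|\nabla u|^2-u^{2q}$, as in \cite{Mo}. It vanishes on $\partial\Omega$ because $u$ is radial. A direct computation gives
\[
E_t-\Delta E=2\big(qu^{2q-1}\big)^2-2|D^2u|^2 .
\]
At a point where $E>0$ and $\nabla E=0$, the number $qu^{2q-1}$ is an eigenvalue of $D^2u$, so the right side is nonpositive. The maximum principle gives $E\leq C$, that is, $|\nabla\psi|^2\leq1+C\psi^{2k}$. Since $\psi$ is bounded and $k>1$, we get $|\nabla\psi|\leq1+C\psi^2$.

Let $\ell(t)$ be the boundary value of $\psi$, and let $d=R-|x|$. Integrating along a radius gives first $\psi\leq\ell+Cd$, and then
\begin{equation}\label{radial}
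\psi(x,t)\leq\ell(t)+K_1\ell(t)^3+d+K_1d^3
\end{equation}
with a constant $K_1$ independent of $t$.

Let $\upsi=\lambda+d+K_1d^3$ with $\lambda>0$, and put $P=3K_1d^2$. Then $\partial_\nu\upsi=-1$ and $\upsi\leq(\lambda+d)(1+\frac P2)$. Hence for $x\neq0$,
\begin{align*}
\cN[\upsi]&=6K_1d-\frac{N-1}{|x|}(1+P)-\frac k{\upsi}P(2+P)\\
&\leq6K_1d-\frac{N-1}R-\frac{6kK_1d^2}{\lambda+d}\leq6K_1\lambda-\frac{N-1}R .
\end{align*}
At $x=0$ the function $\upsi$ has a conical peak, so $\psi-\upsi$ has no maximum there.

Fix $0<h<(N-1)/R$ and take $\lambda(t)=\ell(t_1)+K_1\ell(t_1)^3-h(t-t_1)$. If $\ell(t_1)$ is small, then $\upsi$ is a supersolution, and it lies above $\psi$ at the time $t_1$ by \eqref{radial}. Its boundary value cannot vanish before $T$, so
\[
h(T-t_1)\leq\ell(t_1)+K_1\ell(t_1)^3 .
\]
Applying this at record times gives $\liminf_{t\uparrow T}m(t)/(T-t)\geq h$. Together with (II), this proves (III).
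\end{proof}

\section{The thin layer limit and the exact blow-up rate}\label{s:limit}

Theorem~\ref{t:curv}(II) says that the layer cannot collapse faster than the curvature allows. We now prove that it cannot collapse more slowly.

\begin{theorem}\label{t:rate}
Let $N\geq2$, $1<q<2$ and $(N-1)q<N+3$. Let $u$ be a solution of problem (C) with $H^->0$. Then
\begin{equation}\label{rate}
H^-\leq\liminf_{t\uparrow T}\frac{m(t)}{T-t}\leq\limsup_{t\uparrow T}\frac{m(t)}{T-t}\leq H^+ .
\end{equation}
\end{theorem}

The hypothesis $H^->0$ holds for every solution if $\partial\Omega$ is strictly mean convex.

The proof rests on the following proposition. Put $n=N-1$. Given $x_j\in\partial\Omega$, let $\xi(x)\in\R^n$ denote the orthogonal projection of $\pi(x)-x_j$ onto the tangent plane at $x_j$. Given also $t_j$ and $\ep_j$, we use the variables
\begin{equation}\label{scale}
X=\frac{\xi(x)}{\sqrt{\ep_j}},\qquad y=\frac{d(x)}{\ep_j},\qquad\tau=\frac{t-t_j}{\ep_j},\qquad V_j=\frac{\psi-d}{\ep_j}.
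\end{equation}

\begin{proposition}\label{p:limit}
Let $1<q<2$, that is, $k>2$. Let $t_j\uparrow T$ and $x_j\in\partial\Omega$, with $x_j\to x_0$ and $\ep_j:=\psi(x_j,t_j)=m(t_j)$. Suppose that there are $\tau_*\in(0,\infty]$ and a positive continuous function $c_*$ on $(-\infty,\tau_*)$ such that, for each $\tau<\tau_*$, we have $t_j+\tau\ep_j<T$ for large $j$ and
\[
\liminf_{j\to\infty}\frac{m(t_j+\tau\ep_j)}{\ep_j}\geq c_*(\tau).
\]
Then a subsequence of $\ell_j=V_j|_{y=0}$ converges almost everywhere in $\R^n\times(-\infty,\tau_*)$ to a smooth function $\ell$, with $\ell\geq c_*(\tau)$ and $\ell(0,0)\leq1$. The function $w=\ell^{\frac32-k}$ solves
\begin{equation}\label{fujita}
w_\tau-\Delta w=\Big(k-\frac32\Big)H(x_0)\,w^{p_q},\qquad p_q=\frac{2k-1}{2k-3}=\frac{q+1}{3-q}.
\end{equation}
\end{proposition}

Equation \eqref{fujita} is equivalent to \eqref{reduced}.

\subsection{Proof of Proposition~\ref{p:limit}}

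By a diagonal argument it suffices to work on $\tau\leq\tau_1$ for a fixed $\tau_1\in(0,\tau_*)$. We often omit the index $j$, and we write $H_0=H(x_0)$. Since $x_0\in\cB$, Theorem~\ref{t:curv}(I) gives $H_0\geq0$.

\medskip
\textbf{Step 1. An identity for averages across the layer.}
Put $s_0=c_*(\tau_1)/4$. For large $j$ and $\tau\leq\tau_1$ we have $m(t)\geq2s_0\ep$. Hence \eqref{rough} gives
\[
V\geq s_0\qquad\text{for }d\leq\delta:=\Big(\frac{s_0\ep}{4K}\Big)^{1/2}.
\]
Let $\eta$ be a fixed smooth cut-off function of $d/\delta$, equal to $1$ for $d\leq\delta/2$ and to $0$ for $d\geq\delta$. Put $Y=\delta/\ep$, so that $Y\to\infty$ and $1/\delta\lesssim Y$.

In this step $\nabla$, $\operatorname{div}$ and $\Delta$ act in the original variable $x$. Define
\[
W=(y+V)^{-2k},\qquad e=\ep W|\nabla V|^2 .
\]
By \eqref{P}, we have $V_\tau=\ep\Delta V-H-\frac{k}{y+V}(2\nabla d\cdot\nabla V+\ep|\nabla V|^2)$. This can be written as
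\begin{equation}\label{Veq}
WV_\tau=\ep\operatorname{div}(W\nabla V)+\frac{k\,e}{y+V}-HW,\qquad\partial_\nu V=0\ \text{ on }\partial\Omega .
\end{equation}

Let $\zeta\in C^1([s_0,\infty))$ satisfy $|\zeta|+s|\zeta'|\lesssim s^\alpha$ with $0\leq\alpha<2k-2$. Put
\[
\Theta_\zeta=\int_V^\infty\frac{\zeta(s)}{(y+s)^{2k}}\dd s,\qquad\Theta_\zeta^{\,\prime}=-2k\int_V^\infty\frac{\zeta(s)}{(y+s)^{2k+1}}\dd s .
\]
Then
\begin{equation}\label{tails}
|\Theta_\zeta|\lesssim(1+y)^{\alpha+1-2k},\qquad|\Theta_\zeta^{\,\prime}|+|\zeta(V)|W\lesssim(1+y)^{\alpha-2k},
\end{equation}
and both bounds are integrable in $y$. Moreover,
\[
\partial_\tau\Theta_\zeta=-\zeta(V)WV_\tau,\qquad\zeta(V)W\nabla V=-\nabla\Theta_\zeta+\ep^{-1}\Theta_\zeta^{\,\prime}\nabla d .
\]

Let $\Gamma(X,\tau)$ be smooth and supported in $|X|\leq\ep^{-1/4}$. We have $\nabla\xi_i\cdot\nabla d=0$, $\nabla\xi_i\cdot\nabla\xi_l=\delta_{il}+O(|\xi|+d)$ and $\Delta\xi_i=O(1)$. Therefore $\nabla\Gamma\cdot\nabla d=0$, $\partial_\nu(\Gamma\eta)=0$, and
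\[
|\ep\Delta\Gamma-\Delta_X\Gamma|\lesssim(\sqrt\ep|X|+\ep y)|D_X^2\Gamma|+\sqrt\ep|\nabla_X\Gamma| .
\]
Also $\ep|\Delta\eta|\lesssim1$ and $|\nabla\eta|\lesssim Y$, and both vanish unless $Y/2\leq y\leq Y$. We integrate with respect to $\dd\bar x=\ep^{-1-n/2}\dd x=J\dd X\dd y$. The Jacobian satisfies $J=1+O(|\xi|+d)$, and $\nabla_XJ$ is bounded.

Multiply \eqref{Veq} by $-\zeta(V)\Gamma\eta$ and integrate by parts twice. No boundary terms arise, and we obtain
\begin{equation}\label{I}
\begin{split}
\frac{\mathrm d}{\mathrm d\tau}\int\Theta_\zeta\Gamma\eta\dd\bar x={}&\int\Theta_\zeta(\Gamma_\tau+\Delta_X\Gamma)\eta\dd\bar x\\
&+\int\Big[\Big(\zeta'(V)-\frac{k\zeta(V)}{y+V}\Big)e+H\zeta(V)W\Big]\Gamma\eta\dd\bar x+\mathcal R .
\end{split}
\end{equation}
By \eqref{tails}, the remainder satisfies
\begin{equation}\label{R}
|\mathcal R|\lesssim\int|\Theta_\zeta|\Big\{(\sqrt\ep|X|+\ep y)|D_X^2\Gamma|+\sqrt\ep|\nabla_X\Gamma|\Big\}\eta\dd\bar x+Y^{\alpha+2-2k}\int|\Gamma|\dd X .
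\end{equation}
Since $\ep y\leq\delta$ on the support of $\eta$, the remainder tends to zero for each fixed compactly supported $\Gamma$.

\medskip
\textbf{Step 2. Compactness.}
Because $k>2$, we can fix $\alpha_0\in(k,2k-2)$. For $\zeta=s^{\alpha_0}$, the coefficient of $e$ in \eqref{I} is at least $(\alpha_0-k)V^{\alpha_0-1}$. Integrating \eqref{I} in $\tau$ with $\Gamma\geq0$, and using \eqref{tails}, we get
\begin{equation}\label{energy}
\iint_{(X,\tau)\in Q}V^{\alpha_0-1}e\,\eta\dd\bar x\dd\tau\leq C_Q
\end{equation}
for each compact set $Q$. On such sets,
\begin{equation}\label{split}
e=W\big(\ep^{-1}V_y^2+(1+o(1))|\nabla_XV|^2\big).
\end{equation}

Consider $a_j(X,\tau)=\int\Theta_1\eta J\dd y$, where $\Theta_1$ corresponds to $\zeta=1$. These functions are uniformly bounded. By the Cauchy--Schwarz inequality, $|\nabla_Xa_j|\lesssim1+(\int e\eta\dd y)^{1/2}$, which is locally bounded in $L^2$. By \eqref{I} and \eqref{energy}, $\partial_\tau a_j$ is locally bounded in $L^1_\tau H^{-r}_X$ for large $r$. The Aubin--Lions--Simon lemma \cite{S} shows that $(a_j)$ is precompact in $L^2_{\rm loc}$.

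For $y$ in a bounded set, \eqref{split} gives $|\partial_ye^{-V}|^2\lesssim\ep\,e$ (here $e^{-V}$ is the exponential). Hence $e^{-V_j}-e^{-\ell_j}\to0$ in $L^2_{\rm loc}$ with respect to $(X,y,\tau)$. Define
\[
\omega(s)=\int_0^\infty\frac{\dd y}{(y+s)^{2k}}=\frac{s^{1-2k}}{2k-1},\qquad A_\zeta(\ell)=\int_\ell^\infty\zeta(s)\omega(s)\dd s .
\]
By \eqref{tails}, $a_j-A_1(\ell_j)\to0$ in $L^1_{\rm loc}$. The function $A_1$ is strictly decreasing. So, along a subsequence, $\ell_j\to\ell$ and $V_j\to\ell$ almost everywhere, for some function $\ell(X,\tau)$ with values in $[c_*(\tau),\infty]$.

Let $\mu_j$ be the image of the measure $e\eta\dd\bar x\dd\tau$ under the map $(X,\tau,y)\mapsto(X,\tau,y,V_j)$. We regard it as a measure in the variables $(X,\tau,y,s)$, with $y\in[0,\infty]$ and $s\in[s_0,\infty)$. By \eqref{energy}, a subsequence converges to a measure $\mu\geq0$. The convergence holds against continuous functions that are compactly supported in $(X,\tau)$ and are $O(s^{k-1})$.

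From now on $\nabla$ and $\Delta$ act in $X$. For $\zeta$ with $|\zeta|+s|\zeta'|\lesssim s^k$, we pass to the limit in \eqref{I} and obtain, in the sense of distributions,
\begin{equation}\label{limit}
(\partial_\tau-\Delta)A_\zeta(\ell)=\int_{(y,s)}\Big(\zeta'(s)-\frac{k\zeta(s)}{y+s}\Big)\dd\mu+H_0\,\zeta(\ell)\omega(\ell).
\end{equation}
Here $A_\zeta(\ell)$ and $\zeta(\ell)\omega(\ell)$ are zero where $\ell=\infty$.

\medskip
\textbf{Step 3. The limit is continuous.}
Let $A=A_1(\ell)$ and $B=A_{s^k}(\ell)$. They are positive multiples of $\ell^{2-2k}$ and $\ell^{2-k}$. Thus both are bounded, and $A=\Phi(B)$ for a continuous increasing function $\Phi$. By \eqref{limit} and $H_0\geq0$,
\begin{equation}\label{subsuper}
A_\tau-\Delta A\leq CA\leq C',\qquad B_\tau-\Delta B\geq0 .
\end{equation}
So $A$ has an upper semicontinuous representative $A^*$ for which $A^*-C'\tau$ is subcaloric, and $B$ has a lower semicontinuous supercaloric representative $B_*$.

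Fix a point $z=(X_0,\tau_0)$. In the parabolic cylinder of radius $2r$ centred at $z$, the function $\sup(A^*-C'\tau)-(A^*-C'\tau)$ is nonnegative and supercaloric. Its value at $z$ tends to zero with $r$. By the weak Harnack inequality, so does its average over
\[
Q_r^-=\{|X-X_0|<r\}\times(\tau_0-r^2,\tau_0-r^2/2).
\]
Hence the average of $|A-A^*(z)|$ over $Q_r^-$ tends to zero. The same argument applies to $|B-B_*(z)|$. It follows that $A^*(z)=\Phi(B_*(z))$ at every point. This function is both upper and lower semicontinuous. So $\ell$ has a continuous representative with values in $(0,\infty]$.

\medskip
\textbf{Step 4. The limit is finite and $\ell(0,0)\leq1$.}
Consider the functions $u(x_j+\ep z,t_j+\ep^2s)/u(x_j,t_j)$ for $s\leq0$. They take values in $(0,1]$, and they solve one fixed problem of the form \eqref{model}, with a constant factor in the flux, in uniformly smooth domains. By the standard parabolic estimates they are uniformly H\"older continuous near $(0,0)$. So for each $s_1>1$ there is $c>0$ such that $V\leq(1+s_1)/2$ at $\tau=0$ and $|x-x_j|\leq c\ep$.

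Apply \eqref{I} with $\zeta=(s_1-s)_+^2$ and $\alpha=0$ on the interval $-1\leq\tau\leq0$. As test function take
\[
\Gamma=(4\pi\sigma)^{-n/2}\exp\Big(-\frac{|X|^2}{4\sigma}\Big),\qquad\sigma=\ep-\tau ,
\]
cut off at $|X|\sim\ep^{-1/4}$. The cut-off produces exponentially small errors. At $\tau=0$ this kernel is concentrated on the scale $|\xi|\sim\ep$. Therefore $I(\tau)=\int\Theta_\zeta\Gamma\eta\dd\bar x$ satisfies $I(0)\geq c_1$, with $c_1>0$ independent of $j$.

The coefficient of $e$ in \eqref{I} is now nonpositive, and the term containing $H$ is bounded. Since $\int|\Theta_\zeta|(1+y)\dd y\lesssim1$ and $\sigma\geq\ep$, estimate \eqref{R} gives $|\mathcal R|\lesssim\sqrt{\ep/\sigma}+Y^{2-2k}$. Hence $I(\tau)\geq c_1-C|\tau|-o(1)$. Letting $j\to\infty$, we find for almost every $\tau\in(-1,0)$ that
\[
\int A_\zeta(\ell(X,\tau))\,(4\pi|\tau|)^{-n/2}\exp\Big(-\frac{|X|^2}{4|\tau|}\Big)\dd X\geq c_1-C|\tau| .
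\]
Let $\tau\uparrow0$. By Step 3, $A_\zeta(\ell(0,0))>0$, which means that $\ell(0,0)<s_1$. Thus $\ell(0,0)\leq1$.

Suppose that $\ell=\infty$ at some point. Then $B$ vanishes there, and by the strong minimum principle it vanishes at all earlier times. The same is then true of $A$. The first inequality in \eqref{subsuper} and the boundedness of $A$ give $A\equiv0$, a contradiction. So $\ell$ is finite everywhere.

\medskip
\textbf{Step 5. Identification of the measure.}
Let $O$ be an open set in the variables $(X,\tau)$ on which $s_1<\ell<s_2$. Take $\zeta=(s_1-s)_+^2$ or $\zeta=s^k(1-s_2/s)_+^2$. In both cases $A_\zeta(\ell)$ is constant on $O$ and $\zeta(\ell)=0$ there. The integrand in \eqref{limit} has one sign, and it is nonzero for $s<s_1$ in the first case and for $s>s_2$ in the second. So over $O$ the measure $\mu$ is carried by $s_1\leq s\leq s_2$. Since $\ell$ is continuous, $s=\ell(X,\tau)$ holds $\mu$-almost everywhere. We may therefore regard $\mu$ as a measure in $(X,\tau,y)$.

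We have $W|\nabla V|^2=(k-1)^{-2}|\nabla(y+V)^{1-k}|^2$. By \eqref{split} and weak lower semicontinuity, $\nabla\ell\in L^2_{\rm loc}$ and
\begin{equation}\label{lsc}
\mu\geq\mu_0:=(y+\ell)^{-2k}|\nabla\ell|^2\dd X\dd\tau\dd y .
\end{equation}

By \eqref{limit} with $\zeta=1$, the distribution
\[
\Sigma:=A_\tau-\Delta A=-\int_y\frac{k}{y+\ell}\dd\mu+H_0\,\omega(\ell)
\]
is a Radon measure. The function $A$ is continuous and $\nabla A\in L^2_{\rm loc}$. Mollifying $A$, we obtain the chain rule
\[
(\partial_\tau-\Delta)S(A)=S'(A)\Sigma-S''(A)|\nabla A|^2\qquad\text{for }S\in C^2((0,\infty)).
\]
Choose $S$ so that $S(A_1(\ell))=A_\zeta(\ell)$ for $\zeta(s)=s$. Then $S'(A)=\ell$, $S''(A)=-1/\omega(\ell)$ and $\nabla A=-\omega(\ell)\nabla\ell$. The chain rule gives
\[
(\partial_\tau-\Delta)A_\zeta(\ell)=\ell\,\Sigma+\omega(\ell)|\nabla\ell|^2 .
\]
On the other hand, \eqref{limit} with the same $\zeta$ gives $(\partial_\tau-\Delta)A_\zeta(\ell)=\ell\,\Sigma+\int_y\dd\mu$. Hence $\int_y\dd\mu=\omega(\ell)|\nabla\ell|^2=\int_y\dd\mu_0$. Together with \eqref{lsc}, this shows that $\mu=\mu_0$.

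Finally take $\zeta=s^{k-\frac12}$. Then
\[
\int_0^\infty\Big(\zeta'(\ell)-\frac{k\zeta(\ell)}{y+\ell}\Big)\frac{\dd y}{(y+\ell)^{2k}}=\frac12\ell^{-k-\frac12}-\frac12\ell^{-k-\frac12}=0,\qquad A_\zeta(\ell)=\frac{\ell^{\frac32-k}}{(2k-1)(k-\frac32)} .
\]
So \eqref{limit} reduces to \eqref{fujita}. Since $w$ is continuous and positive, it is a smooth solution. This proves Proposition~\ref{p:limit}. \qed

\subsection{Proof of Theorem~\ref{t:rate}}

We use two known results on the equation $w_\tau-\Delta w=w^p$ in $\R^n$, valid for $p>1$ and $(n-2)p<n+2$.
\begin{itemize}
\item[(L1)] (Quittner \cite{Q}.) There is no positive classical solution on $\R^n\times\R$.
\item[(L2)] (Merle and Zaag \cite{MZ}.) A positive solution on $\R^n\times(-\infty,\tau_*)$ satisfying $w\leq C(\tau_*-\tau)^{-1/(p-1)}$ has the form $((p-1)(\tau_0-\tau))^{-1/(p-1)}$ for some $\tau_0\geq\tau_*$.
\end{itemize}
For $n=N-1$, the condition $(n-2)p_q<n+2$ is exactly $(N-1)q<N+3$. In Proposition~\ref{p:limit} we have $x_0\in\cB$, so $H(x_0)\geq H^->0$. The coefficient in \eqref{fujita} can therefore be scaled to one. Note also that $w^{p_q-1}=1/\ell$.

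The last inequality in \eqref{rate} is Theorem~\ref{t:curv}(II). We prove the first one in two steps.

\medskip
\textbf{Step 1. A lower bound with some constant.} For large $i$, let $T_i$ be the first time at which $m=2^{-i}$. It is a record time. Suppose that $2^i(T_{i+1}-T_i)\to\infty$ along a subsequence. Then Proposition~\ref{p:limit} applies at these times with $\tau_*=\infty$ and $c_*=\frac12$. It produces a positive solution of \eqref{fujita} on $\R^n\times\R$, contrary to (L1).

Hence $T_{i+1}-T_i\lesssim2^{-i}$, and so $T-T_i\lesssim2^{-i}$. This gives
\begin{equation}\label{lower}
m(t)\geq c\,(T-t)\qquad\text{for }t\text{ near }T .
\end{equation}

\textbf{Step 2. The constant.} Let $t_j\uparrow T$ be record times such that $m(t_j)/(T-t_j)\to L$. By \eqref{lower} and Theorem~\ref{t:curv}(II), we have $0<L<\infty$. After passing to a subsequence, Proposition~\ref{p:limit} applies with $\tau_*=1/L$ and $c_*(\tau)=c(\tau_*-\tau)$.

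By (L2), $\ell=H(x_0)(\tau_0-\tau)$ for some $\tau_0\geq\tau_*$. Thus $1\geq\ell(0,0)\geq H^-/L$, that is, $L\geq H^-$. For a general $t$ near $T$, there is a record time $t'\leq t$ with $m(t)=m(t')$, and then $m(t)/(T-t)\geq m(t')/(T-t')$. This proves \eqref{rate}. \qed

\section{A connection to general absorption and flux laws}\label{s:gen}

We now turn to problem (G). Assume that $f,g\in C^1([0,\infty))$ with $f(0)\leq0\leq g(0)$. Assume also that, on some interval $[s_0,\infty)$ with $s_0>0$, the function $f$ is positive and nondecreasing and $g\geq0$. Put
\[
F(s)=\int_{s_0}^sf,\qquad G(s)=\int_{s_0}^s\sqrt{2F},\qquad\kappa^*=\limsup_{s\to\infty}\frac{2F(s)-g(s)^2}{2G(s)}\in[-\infty,\infty].
\]
Finally, assume the Keller--Osserman condition $\int^\infty F^{-1/2}\dd s<\infty$. The number $\kappa^*$ measures the failure of the boundary condition to be the first integral, and it has the dimension of a curvature.

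\begin{theorem}\label{t:gen}
Under these hypotheses the following hold.
\begin{itemize}
\item[(I)] If $\kappa^*>H_{\max}$, every solution of (G) is global and bounded.
\item[(II)] If $\kappa^*<H_{\max}$, there is $C_0$ such that every solution of (G) with $u_0\geq C_0$ blows up in finite time.
\end{itemize}
\end{theorem}

\begin{remark}
For $f=qu^{2q-1}$ and $g=u^q-\beta u$ one finds $\kappa^*=(q+1)\beta$. So the Robin condition $\partial_\nu u+\beta u=u^q$ prevents blow-up if $(q+1)\beta>H_{\max}$, and it does not if $(q+1)\beta<H_{\max}$. The maximal mean curvature plays a similar part in the asymptotics of the first Robin eigenvalue \cite{PP}. Theorem~\ref{t:gen} makes no assertion when $\kappa^*=H_{\max}$.
\end{remark}

The profile $y+\ell$ is now replaced by a travelling wave whose speed plays the role of a curvature. The expansion \eqref{gamma} below is the analogue of one obtained in \cite{CD} for radial boundary blow-up solutions.

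\begin{lemma}\label{l:wave}
Let $\kappa\in\R$. For large $M_0$, the solution of
\[
\varphi''+\kappa\varphi'=f(\varphi),\qquad\varphi(0)=M_0,\qquad\varphi'(0)=0
\]
is increasing and blows up at a finite point $L>0$, and $L\to0$ as $M_0\to\infty$. The function $\gamma$ defined by $\varphi'=\gamma(\varphi)$ satisfies
\begin{equation}\label{gamma}
\gamma(s)^2=2F(s)-(2\kappa+o(1))G(s)\qquad\text{as }s\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Since $(e^{\kappa z}\varphi')'=e^{\kappa z}f(\varphi)>0$, we have $\varphi'>0$ for $z>0$. Moreover $(e^{2\kappa z}\varphi'^2)'=2e^{2\kappa z}f(\varphi)\varphi'$. So for $z\leq1$ the quotient $\varphi'^2/(2F(\varphi)-2F(M_0))$ lies between $e^{-2|\kappa|}$ and $e^{2|\kappa|}$.

By convexity, $F(s)-F(M_0)\geq f(M_0)(s-M_0)$ for $s\geq M_0$, and $F(s)-F(M_0)\geq F(s)/2$ for $s\geq2M_0$. Every $z\leq1$ in the interval of existence therefore satisfies
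\[
e^{-|\kappa|}z\leq\int_{M_0}^\infty\frac{\dd s}{\sqrt{2F(s)-2F(M_0)}}\leq\sqrt{\frac{2M_0}{f(M_0)}}+\int_{2M_0}^\infty\frac{\dd s}{\sqrt{F(s)}} .
\]
The Keller--Osserman condition implies $F(s)/s^2\to\infty$, and hence $f(s)/s\to\infty$. So the right side tends to zero as $M_0\to\infty$. This proves the assertions on $L$, and it shows that $\gamma\lesssim\sqrt F$.

The first integral of the equation is
\[
\gamma(s)^2=2F(s)-2F(M_0)-2\kappa\int_{M_0}^s\gamma .
\]
For each $s_1>s_0$ and $s>s_1$ we have $G(s)\leq G(s_1)+2F(s)\int_{s_1}^\infty(2F)^{-1/2}$. Hence $G=o(F)$. It follows that $\gamma/\sqrt{2F}\to1$, and then that $\int_{M_0}^s\gamma=(1+o(1))G(s)$. This gives \eqref{gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gen}]
(I) Fix $\kappa\in(H_{\max},\kappa^*)$, and fix $\delta\in(0,\delta_0)$ such that $H\leq\kappa$ for $d\leq\delta$. Take $M_0\geq\max u_0$ so large that $L<\delta$. By \eqref{gamma} and the definition of $\kappa^*$, there is $z_0\in(0,L)$ with $g(\varphi(z_0))\leq\gamma(\varphi(z_0))$.

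The function $\overline u=\varphi((z_0-d)_+)$ is of class $C^{1,1}$. It satisfies $\Delta\overline u=\varphi''+H\varphi'\leq f(\overline u)$ where $d<z_0$, and $\Delta\overline u=0\leq f(\overline u)$ elsewhere. Moreover $\partial_\nu\overline u=\varphi'(z_0)\geq g(\overline u)$ on $\partial\Omega$, and $\overline u\geq M_0\geq u_0$. Hence $u\leq\overline u$ for all times.

\medskip
(II) Let $x_0\in\partial\Omega$ with $H(x_0)=H_{\max}$. Fix $\kappa$ and $h>0$ with $\kappa^*<\kappa<\kappa+h<H_{\max}$, and fix $\varphi$ as in Lemma~\ref{l:wave}. By \eqref{gamma}, there is $s_1>M_0$ such that $g\geq\gamma$ on $[s_1,\infty)$.

In coordinates centred at $x_0$, write $\Omega$ locally as $\{x_N>\phi(x')\}$ with $\nabla\phi(0)=0$. Let $\varrho$ be the signed distance to the surface $x_N=\phi(x')-\sigma|x'|^2$, taken positive above it. For small $\sigma>0$ and a small ball $B$ centred at $x_0$, we have
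\[
|\nabla\varrho|=1\ \text{ and }\ -\Delta\varrho\geq\kappa+h\ \text{ in }B,\qquad\varrho\geq0\ \text{ in }\overline\Omega\cap B,\qquad\varrho\geq\varrho_0>0\ \text{ on }\overline\Omega\cap\partial B .
\]
Put $s_2=\max\{s_1,\varphi((L-\varrho_0)_+)\}$ and $t_1=1/f(s_2+1)$. Suppose that $u_0\geq s_2+1$ and $T>t_1$. The function $s_2+1-t/t_1$ is a subsolution for $t\leq t_1$, so $u\geq s_2$ on $\overline\Omega\times[0,t_1]$.

For $t<t_1$, define in $\overline{\Omega\cap B}$
\[
\underline u=\varphi\big((L-\varrho-h(t_1-t))_+\big).
\]
Wherever $\underline u>u$ we have $\underline u>s_2$. At such points
\[
\underline u_t-\Delta\underline u+f(\underline u)=(h+\kappa+\Delta\varrho)\varphi'\leq0\ \text{ in }\Omega,\qquad\partial_\nu\underline u\leq\gamma(\underline u)\leq g(\underline u)\ \text{ on }\partial\Omega .
\]
On $\overline\Omega\cap\partial B$ we have $\underline u\leq s_2\leq u$. If $u_0\geq C_0:=\max\{s_2+1,\varphi((L-ht_1)_+)\}$, then also $\underline u\leq u$ at $t=0$. Comparison gives $u\geq\underline u$ for $t<t_1$. But $\underline u(x_0,t)\to\infty$ as $t\uparrow t_1$, which contradicts $T>t_1$.
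\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AMTR} F. Andreu, J. M. Maz\'on, J. Toledo and J. D. Rossi, Porous medium equation with absorption and a nonlinear boundary condition, Nonlinear Anal. 49 (2002), 541--563.

\bibitem{AR} J. M. Arrieta and A. Rodr\'{\i}guez-Bernal, Localization on the boundary of blow-up for reaction-diffusion equations with nonlinear boundary conditions, Comm. Partial Differential Equations 29 (2004), 1127--1148.

\bibitem{BM} C. Bandle and M. Marcus, On second-order effects in the boundary behaviour of large solutions of semilinear elliptic problems, Differential Integral Equations 11 (1998), 23--34.

\bibitem{CFQ} M. Chipot, M. Fila and P. Quittner, Stationary solutions, blow up and convergence to stationary solutions for semilinear parabolic equations with nonlinear boundary conditions, Acta Math. Univ. Comenian. 60 (1991), 35--103.

\bibitem{CD} O. Costin and L. Dupaigne, Boundary blow-up solutions in the unit ball: asymptotics, uniqueness and symmetry, J. Differential Equations 249 (2010), 931--964; arXiv:1003.3578.

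\bibitem{FVW} M. Fila, J. J. L. Vel\'azquez and M. Winkler, Grow-up on the boundary for a semilinear parabolic problem, in: Nonlinear Elliptic and Parabolic Problems, Progr. Nonlinear Differential Equations Appl. 64, Birkh\"auser, 2005, 137--150.

\bibitem{HY} B. Hu and H.-M. Yin, The profile near blowup time for solution of the heat equation with a nonlinear boundary condition, Trans. Amer. Math. Soc. 346 (1994), 117--135.

\bibitem{Lee} C.-C. Lee, Thin layer analysis of a non-local model for the double layer structure, arXiv:1807.11170.

\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor, A kinetic formulation of multidimensional scalar conservation laws and related equations, J. Amer. Math. Soc. 7 (1994), 169--191.

\bibitem{LMW} J. L\'opez-G\'omez, V. M\'arquez and N. Wolanski, Dynamic behavior of positive solutions to reaction-diffusion problems with nonlinear absorption through the boundary, Rev. Un. Mat. Argentina 38 (1993), 196--209.

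\bibitem{LL} J.-H. Lyu and T.-C. Lin, Asymptotic analysis of boundary layer solutions to Poisson--Boltzmann type equations in general bounded smooth domains, arXiv:2506.20953.

\bibitem{MZ} F. Merle and H. Zaag, Optimal estimates for blowup rate and behavior for nonlinear heat equations, Comm. Pure Appl. Math. 51 (1998), 139--196.

\bibitem{Mo} L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem{PP} K. Pankrashkin and N. Popoff, Mean curvature bounds and eigenvalues of Robin Laplacians, Calc. Var. Partial Differential Equations 54 (2015), 1947--1961.

\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems. Part II: Parabolic equations, Indiana Univ. Math. J. 56 (2007), 879--908.

\bibitem{Q} P. Quittner, Optimal Liouville theorems for superlinear parabolic problems, Duke Math. J. 170 (2021), 1113--1136.

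\bibitem{RT} A. Rodr\'{\i}guez-Bernal and A. Tajdine, Nonlinear balance for reaction-diffusion equations under nonlinear boundary conditions: dissipativity and blow-up, J. Differential Equations 169 (2001), 332--372.

\bibitem{S} J. Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. 146 (1987), 65--96.

\end{thebibliography}}

\end{document}
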